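# Efficient root-$n$ estimation of the marginal density in location-scale time series models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the marginal density of a stationary time series whose conditional mean and volatility are parametric and whose noise density is unknown. Truquet (2016) obtained a root-$n$ consistent kernel estimator under a square integrability condition. By regenerating the series from permuted residuals, we construct an estimator that attains the semiparametric efficiency bound. The gain in asymptotic variance can be an arbitrarily large factor. We also prove that square integrability is necessary: without it, no estimator is locally uniformly root-$n$ consistent. For ARMA-GARCH processes of finite variance, our central limit theorem holds uniformly on the real line.

## 1 Introduction

A density that is a smooth functional of other distributions can sometimes be estimated at the parametric rate. For independent data, see Frees (1994) and Giné and Mason (2007). For linear processes, see Saavedra and Cao (1999) and Schick and Wefelmeyer (2007). Kim, Zhang and Wu (2015) treat homoscedastic autoregressions of order one.

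For nonlinear models, the most general result we know is that of Truquet (2016), published in 2019. Our comparisons and the labels A1–A8 refer to the preprint. For short memory models $X_t=m_t(\theta_0)+\sigma_t(\theta_0)\varepsilon_t$, he proves that a residual kernel estimator $\hat f_X$ is root-$n$ consistent and asymptotically normal. His key assumption is that the conditional density of $X_t$ given $\varepsilon_t$ is square integrable with respect to the noise law. Under a bracketing condition, the convergence is uniform on compact intervals. For ARMA-GARCH processes he needs a sixth moment and leaves uniformity open. Optimality is not studied.

To our knowledge, efficient estimators of the marginal density are available only for MA($q$) processes (Schick and Wefelmeyer, 2004b) and for AR(1) processes with a positive coefficient (Schick and Wefelmeyer, 2023). Related efficiency results concern smooth expectations in linear processes (Schick and Wefelmeyer, 2004a) and prediction at a fixed horizon (Müller, Schick and Wefelmeyer, 2006). In a model with independent data, Schick and Wefelmeyer (2009) show that a particular estimator slows down when square integrability fails.

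We prove three results for the general location-scale model.

1. We compute the efficiency bound and attain it, starting from any root-$n$ consistent estimator of $\theta_0$ (Theorems 1 and 2). The new estimator is asymptotically never worse than $\hat f_X$ based on a regular estimator of $\theta_0$, and it can be better by any factor.
2. Square integrability is necessary for locally uniform root-$n$ estimation by any method (Theorem 3).
3. For ARMA-GARCH processes, the functional limit theorem holds on all of $\mathbb R$, with a second moment of the process in place of a sixth. The noise density may have corners, and the lower constraint on the bandwidth drops from $nb^{3+\delta}\to\infty$ to $nb/\log^3n\to\infty$.

Our hypotheses and Truquet's are not nested. As is usual in efficiency theory, we require finite Fisher information and stability of the model near the true parameter.

The construction uses the fact that a permutation of the noise generates a series with the same law. Averaging over permutations is therefore a Rao–Blackwell step, and no perturbation theory for the invariant law under the empirical noise distribution is needed. The averaging produces a U-statistic of increasing order, a device introduced for linear processes by Schick and Wefelmeyer (2004a). Estimated residuals are handled by Le Cam's discretization and contiguity argument.

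Section 2 contains the estimator and the main results, Section 3 the examples, and Section 4 an exact variance comparison. All proofs are in Section 5.

## 2 Efficient estimation of the marginal density

### 2.1 Model and construction of the estimator

Let $(\varepsilon_t)_{t\in\mathbb Z}$ be i.i.d. with unknown density $f$. We observe $X_1,\dots,X_n$ from a stationary solution of
$$X_t=m_t(\theta_0)+\sigma_t(\theta_0)\varepsilon_t .$$
Here $m_t(\theta)$ and $\sigma_t(\theta)$ are known measurable functions of $\theta\in\Theta\subset\mathbb R^d$ and $(X_{t-1},X_{t-2},\dots)$. We omit the argument when it equals $\theta_0$. The solution is causal, meaning that $X_t$ is a fixed measurable function of $(\varepsilon_t,\varepsilon_{t-1},\dots)$. We set $\mathcal F_t=\sigma(X_j:j\le t)$.

Let $\bar m_t(\theta)$ and $\bar\sigma_t(\theta)$ be truncated versions depending only on $X_1,\dots,X_{t-1}$. The residuals are $\bar\varepsilon_t(\theta)=(X_t-\bar m_t(\theta))/\bar\sigma_t(\theta)$.

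The model may impose $\mathbb E c(\varepsilon_0)=0$, where $c(x)=x$ or $c(x)=(x,x^2-1)^T$. If it imposes nothing, all terms involving $c$ are to be deleted.

For $y=(m,\log\sigma)$ and a function $h$, write
$$\Phi_yh(v)=\frac1\sigma h\Big(\frac{v-m}\sigma\Big).$$
Put $Y_t(\theta)=(m_t(\theta),\log\sigma_t(\theta))$ and define $\bar Y_t(\theta)$ likewise. The marginal density is $p=\mathbb E\,\Phi_{Y_0}f$.

**Regeneration and averaging.** Given $\theta$ and $e=(e_1,\dots,e_k)$, run the truncated recursion $X_t^*=\bar m_t^*(\theta)+\bar\sigma_t^*(\theta)e_t$. Let $Y_t^*(\theta,e)$ be the resulting value of $\bar Y_t(\theta)$.

Let $K$ be a symmetric $C^1$ density supported in $[-1,1]$, and let $K_b=b^{-1}K(\cdot/b)$ with $b=b_k\to0$. With $N=\lfloor k/2\rfloor$, set
$$\hat f=\frac1{k-N}\sum_{j=N+1}^kK_b(\cdot-e_j),\qquad T_k^0(\theta,e)=\frac1N\sum_{i=1}^N\Phi_{Y_i^*(\theta,e)}\hat f .$$
Draw uniform permutations $\pi_1,\dots,\pi_B$, independently of each other and of the data, where $B=B_k\to\infty$ at any rate. Define
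$$T_k(\theta,e)=\frac1B\sum_{j=1}^BT_k^0(\theta,e\circ\pi_j).$$

**Use of the constraint.** Let $r=\lceil\log^2n\rceil$ and $e=(\bar\varepsilon_t(\theta))_{r<t\le n}$. Let $\bar c$ and $\hat\Sigma$ be the averages of $c(e_t)$ and $c(e_t)c(e_t)^T$.

Cut $e$ into $n_0=\lfloor(n-r)/k\rfloor$ blocks of length $k=\lfloor\sqrt n\rfloor$. On block $j$, let $T^{(j)}$ be the statistic $T_k$, computed with fresh permutations, and let $\bar c^{(j)}$ be the average of $c$. With $\bar T$ the mean of the $T^{(j)}$, put
$$\hat\Gamma_v=\frac k{n_0}\sum_{j=1}^{n_0}\big(T^{(j)}(v)-\bar T(v)\big)\bar c^{(j)},\qquad F_n(\theta;v)=T_{n-r}(\theta,e)(v)-\hat\Gamma_v^T\hat\Sigma^{-1}\bar c .$$
An additive correction of this type is used by Schick and Wefelmeyer (2004a).

**Insertion of the parameter.** Given an estimator $\hat\theta$, let $\theta^\#=\lfloor\sqrt n\,\hat\theta\rfloor/\sqrt n$ coordinatewise. With $(\mathbf e_i)$ the canonical basis, our estimator is the interpolation
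$$\hat p(\hat\theta;v)=F_n(\theta^\#;v)+\sum_{i=1}^d\sqrt n(\hat\theta_i-\theta_i^\#)\big[F_n(\theta^\#+\mathbf e_i/\sqrt n;v)-F_n(\theta^\#;v)\big].\tag{1}$$
Statistics are defined arbitrarily when a matrix to be inverted is singular or a parameter leaves $\Theta$.

### 2.2 Assumptions and asymptotic properties

Let $\rho(y,y')=1\wedge|y-y'|$, and let $\|\cdot\|_f$ be the norm of $L^2(f)$.

**B1.** There are an open neighborhood $\Theta_0$ of $\theta_0$ and constants $\gamma,\kappa>0$, $a,s\in(0,1)$ such that the following holds for all $\theta\in\Theta_0$. The volatility functions and their truncations are at least $\gamma$. The model with parameter $\theta$ and noise $(\varepsilon_t)$ has a stationary causal solution, equal to $(X_t)$ when $\theta=\theta_0$. Its conditional mean and log-volatility $Y_t^\theta=(m_t^\theta,\log\sigma_t^\theta)$ satisfy
$$\mathbb E\big[|m_0^\theta|^s+(\sigma_0^\theta)^s\big]\le\kappa,\qquad \mathbb E\rho\big(Y_t^\theta,Y_t^*(\theta,\varepsilon_1,\dots,\varepsilon_{t-1})\big)\le\kappa a^t.$$
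Moreover, $\mathbb E\rho(Y_t(\theta),\bar Y_t(\theta))\le\kappa a^t$.

**B2.** The map $\theta\mapsto\big((m_t(\theta)-m_t)/\sigma_t,\ \log(\sigma_t(\theta)/\sigma_t)\big)$ is differentiable at $\theta_0$ in $L^2(\mathbb P)$, with $d\times2$ gradient matrix $W_t$. The map $\theta\mapsto Y_0^\theta-Y_0$ is differentiable at $\theta_0$ in $L^1(\mathbb P)$.

**B3.** The density $f$ is Lipschitz, $xf'(x)\to0$ as $|x|\to\infty$, and
$$\int(1+x^2)\frac{f'(x)^2}{f(x)}\,dx<\infty,\qquad \mathbb E\big[\varepsilon_0^2+|c(\varepsilon_0)|^2\big]<\infty .$$

The next assumption is used only in statements about local alternatives.

**B4.** The functions defining $\bar m_t$ and $\bar\sigma_t$ are continuous at $(\theta_0,x)$ for almost every $x\in\mathbb R^{t-1}$. For some $\tau_0>0$, B1 holds with the same constants when the true pair $(\theta_0,f)$ is replaced by any $(\theta',\tilde f)$ with $\theta'\in\Theta_0$ and $|\tilde f-f|\le\tau_0f$.

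Define the finite measures
$$\nu_{\theta,v}(A)=\mathbb E\Big[\frac1{\sigma_0^\theta}\mathbf 1_A\Big(\frac{v-m_0^\theta}{\sigma_0^\theta}\Big)\Big],\qquad \nu_v=\nu_{\theta_0,v}.$$
The marginal density under $(\theta,f)$ is $p_\theta(v)=\int f\,d\nu_{\theta,v}$. The square integrability condition at $v$ is the following.

**SI.** On $\{f>0\}$, the measure $\nu_v$ has a Lebesgue density $g_v$ with $\|g_v\|_f<\infty$.

We estimate $p$ on a set $I\subset\mathbb R$, possibly unbounded, that satisfies one of three conditions.

**C1.** $I$ is finite and SI holds at each of its points.

**C2.** Each $\nu_v$, $v\in I$, has a density $g_v$. For some $s_0,o>0$ and $\mu(dx)=\sup_{|z|\le s_0}f(x+z)\,dx$, the class $\{g_v:v\in I\}$ has an envelope in $L^{2+o}(\mu)$, and $\log N_{[\,]}(\tau,\{g_v\},L^2(\mu))\le C/\tau$ for $0<\tau\le1$.

**C3.** Each $\nu_{\theta,v}$ has a density $g_{\theta,v}$ whose total variation is bounded uniformly in $(\theta,v)\in\Theta_0\times I$.

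The bandwidth satisfies
$$\sqrt k\,\|K_b*f-f\|_\infty\to0\quad\text{and}\quad\begin{cases}kb^3/\log k\to\infty&\text{under C1 or C2,}\\ kb/\log^3k\to\infty&\text{under C3.}\end{cases}\tag{2}$$

**Discussion of the assumptions.**

1. B1 is a locally uniform counterpart of A2. The first half of B2 is weaker than A3, while the second half is additional. C2 is weaker than A6–A7.
2. B3 requires no second derivative and covers Laplace noise. Under A5 we have $f'^2\le2\|f''\|_\infty f$, so B3 adds to A5 only conditions on the tails.
3. The first part of (2) holds if $kb^2\to0$. If $f'$ is Lipschitz, it holds as soon as $kb^4\to0$.

We now define the influence function. Let $S(x)=-\big(f'(x)/f(x),\,1+xf'(x)/f(x)\big)^T$ be the location-scale score, and let $\lambda_t=W_tS(\varepsilon_t)$. Put
$$\chi_v(x)=\sum_{j\ge1}\Big(\mathbb E\big[\Phi_{Y_j}f(v)\mid\varepsilon_0=x\big]-p(v)\Big),\qquad \psi_v=g_v-p(v)+\chi_v .$$
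With $\Sigma=\int cc^Tf$ and $\Gamma_v=\int\psi_vcf$, set
$$\psi_v^c=\psi_v-\Gamma_v^T\Sigma^{-1}c,\qquad D_v=\dot p(v)-\mathbb E[\psi_v^c(\varepsilon_0)\lambda_0].$$
Here $\dot p(v)$ is the gradient of $\theta\mapsto p_\theta(v)$ at $\theta_0$, which exists by Lemma 6.

**Theorem 1.** *Assume B1–B3, one of C1–C3, and (2). If $\hat\theta-\theta_0=O_{\mathbb P}(n^{-1/2})$, then*
$$\sup_{v\in I}\Big|\hat p(\hat\theta;v)-p(v)-\frac1n\sum_{t=1}^n\psi_v^c(\varepsilon_t)-D_v^T(\hat\theta-\theta_0)\Big|=o_{\mathbb P}(n^{-1/2}).$$

To reach efficiency we improve $\hat\theta$ by one step, following Bickel (1982) and Drost, Klaassen and Werker (1997). The matrix $\Lambda=\int Sc^Tf$ is known: it equals $(1,0)^T$ or $\mathrm{diag}(1,2)$. The efficient score and information for $\theta$ are
$$\tilde\lambda_t=(W_t-\mathbb EW_0)S(\varepsilon_t)+(\mathbb EW_0)\Lambda\Sigma^{-1}c(\varepsilon_t),\qquad J=\mathbb E\tilde\lambda_0\tilde\lambda_0^T .$$

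From an i.i.d. sample whose density has finite Fisher information, the location score can be estimated consistently in $L^2$ of that density (Bickel, 1982, Section 6). The scale score is the location score of $\log|\varepsilon_0|$ given the sign of $\varepsilon_0$. Hence there is an estimator $\hat S$ with $\|\hat S-S\|_f\to0$ in probability for i.i.d. samples.

Let $e_t=\bar\varepsilon_t(\theta^\#)$ and $k=\lfloor\sqrt n\rfloor$, and compute $\hat S$ from $e_{r+1},\dots,e_{r+k}$. With $\theta^i=\theta^\#+\mathbf e_i/\sqrt n$, let $\hat W_t$ have $i$th row
$$\sqrt n\Big(\frac{\bar m_t(\theta^i)-\bar m_t(\theta^\#)}{\bar\sigma_t(\theta^\#)},\ \log\frac{\bar\sigma_t(\theta^i)}{\bar\sigma_t(\theta^\#)}\Big).$$
Taking sums and the average $\hat W$ of the $\hat W_t$ over $r+k<t\le n$, define
$$\hat\lambda_t=(\hat W_t-\hat W)\hat S(e_t)+\hat W\Lambda\hat\Sigma^{-1}c(e_t),\qquad\tilde\theta=\theta^\#+\Big(\sum\hat\lambda_t\hat\lambda_t^T\Big)^{-1}\sum\hat\lambda_t .$$

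Let $\mathcal H=\{h\in C_c^\infty:\int hf=0,\ \int hcf=0\}$. For $(u,h)\in\mathbb R^d\times\mathcal H$, let $\mathbb P_{n,u,h}$ be the stationary law with parameter $\theta_0+u/\sqrt n$ and noise density $f(1+h/\sqrt n)$. Let $p_{n,u,h}$ be its marginal density. An estimator is *regular* if its error under $\mathbb P_{n,u,h}$, multiplied by $\sqrt n$, has a limit law that does not depend on $(u,h)$.

**Theorem 2.** *Under the assumptions of Theorem 1, suppose that $J$ is invertible.*

1. *The process $\sqrt n(\hat p(\tilde\theta;\cdot)-p)$ converges weakly in $\ell^\infty(I)$ to a centered Gaussian process with covariance*
$$V(v,w)=\int\psi_v^c\psi_w^cf+D_v^TJ^{-1}D_w.\tag{3}$$
2. *If B4 also holds, this estimator is regular and efficient. That is, for $v_1,\dots,v_j\in I$, the limit law of every regular estimator of $(p(v_1),\dots,p(v_j))$ is the convolution of the centered normal law with covariance (3) and some probability measure.*

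**Theorem 3.** *Assume B1–B4, and suppose that SI fails at $v$. For all $M,\tau>0$ there is $h\in\mathcal H$ with $\|h\|_f\le\tau$ such that every sequence of estimators $\check p_n$ satisfies*
$$\liminf_{n\to\infty}\ \max_{h'\in\{0,h\}}\mathbb P_{n,0,h'}\big(\sqrt n\,|\check p_n-p_{n,0,h'}(v)|>M\big)\ge\frac{1-\tau}2 .$$
*In particular, $p(v)$ has no regular estimator.*

**Note.** Suppose that B1–B4 hold, $f'$ is Lipschitz, $J$ is invertible and $\theta_0$ has a root-$n$ consistent estimator. By Theorems 2 and 3, $p(v)$ has a regular estimator *if and only if* SI holds at $v$. We do not determine the optimal rate when SI fails.

**Corollary 1.** *Assume B1–B4, that $J$ is invertible, and the hypotheses of Corollary 1 of Truquet (2016) with a regular $\hat\theta$. Then the limit covariance of $\sqrt n(\hat f_X-p)$ minus (3) is nonnegative definite.*

## 3 Examples

We consider a causal and invertible ARMA model with mean $\eta$,
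$$X_t=\eta+Z_t+\sum_{j\ge1}\varphi_jZ_{t-j},\qquad Z_t=\sigma_t\varepsilon_t .$$
Either $\sigma_t=1$ and $c(x)=x$, or $c(x)=(x,x^2-1)^T$ and
$$\sigma_t^2=\alpha_0+\sum_{j=1}^Q\alpha_jZ_{t-j}^2+\sum_{j=1}^P\beta_j\sigma_{t-j}^2$$
with positive coefficients. Truncation sets $X_t=\eta$ for $t\le0$. We assume B3 throughout.

The two terms of $\tilde\lambda_t$ are orthogonal and $\int SS^Tf$ is positive definite. So in these models $J$ is invertible exactly when $\mathbb EW_0W_0^T$ is, which is the usual identifiability condition. For root-$n$ consistent preliminary estimators, see Brockwell and Davis (1991) and Ling (2007).

### 3.1 ARMA processes

**Proposition 1.** *If $\sigma_t=1$ and some $\varphi_j\ne0$, then B1, B2, B4 and C3 hold with $I=\mathbb R$.*

This gives efficiency for all ARMA models under a second moment. We work in the supremum norm, whereas the AR(1) result of Schick and Wefelmeyer (2023) is in $L^1$.

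### 3.2 GARCH processes

**Proposition 2.** *If all $\varphi_j$ vanish in the model and the Lyapunov exponent is negative, then B1, B2 and B4 hold. If also $P,Q\ge1$, then C3 holds with $I=\{v:|v-\eta_0|\ge\tau\}$ for every $\tau>0$.*

No moment of $\sigma_t$ is assumed. Truquet's uniform result requires one of order larger than $3/2$.

**Note.** If $f(0)>0$, SI fails at $v=\eta_0$, because $\nu_v$ is an atom at $0$. In the ARCH(1) model with $f>0$, it also fails at every other $v$. Indeed, $g_v(x)$ is then of exact order $|x-x_v|^{-1/2}$ on one side of $x_v=(v-\eta_0)/\sqrt{\alpha_0}$. Truquet noticed both failures. Theorem 3 shows that no other estimator avoids them.

### 3.3 ARMA-GARCH processes

**Proposition 3.** *If some $\varphi_j\ne0$, $P,Q\ge1$ and $\sum_{j\ge1}\alpha_j+\sum_{j\ge1}\beta_j<1$, then B1, B2, B4 and C3 hold with $I=\mathbb R$.*

## 4 An exact variance comparison

Take the AR(1) model with unknown mean and coefficient $\varrho\ne0$, fitted by least squares. Suppose that the true process is standard Gaussian, so that the noise variance is $\varsigma^2=1-\varrho^2$. Let $H_j$ be the orthonormal Hermite polynomials, and let $V_0(v)$ be the asymptotic variance of $\hat f_X(v)$.

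**Proposition 4.** *For every $v$,*
$$V_0(v)-V(v,v)=p(v)^2\sum_{j\ge3}H_j(v)^2\,\frac{\varrho^{2j}(1-\varrho^{2j}-\varsigma^{2j})}{(1-\varrho^j)^2}>0 .$$
*If $\varrho^2>1/2$, then $V_0(v)/V(v,v)\to\infty$ as $|v|\to\infty$.*

Least squares is efficient here, so the loss is due to the form of $\hat f_X$ itself.

## 5 Proofs of the results

B1–B3 are in force in Sections 5.1–5.8. Constants $C$ may change from line to line, and expectations of suprema are outer expectations when necessary. For a random variable we write $\|Z\|_q=(\mathbb E|Z|^q)^{1/q}$. We also set $\mathbb G_kh=k^{-1/2}\sum_{t=1}^k(h(\varepsilon_t)-\int hf)$ and $L_v=(v-m_0)/\sigma_0$.

### 5.1 Preliminary bounds

By B3 and the Cauchy–Schwarz inequality, $(1+x^2)f$ is bounded, $(1+|x|)f'\in L^1\cap L^2$, and $\mu$ is finite. Finite Fisher information has two standard consequences. First, $\delta\mapsto\sqrt{\Phi_\delta f}$ is differentiable at $0$ in $L^2(dx)$, with derivative $S\sqrt f/2$. Second, $\sqrt f$ is absolutely continuous with a square integrable derivative, so
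$$\sup_{|x-y|\le b}\big|\sqrt{f(x)}-\sqrt{f(y)}\big|=o(\sqrt b).\tag{4}$$
In particular, $f$ is differentiable at its zeros.

Let $\mathbb H$ be the Sobolev space $H^{3/4}(\mathbb R)$, a Hilbert space whose norm dominates a multiple of the supremum norm. On $\{\sigma\ge\gamma\}$, the map $y\mapsto\Phi_yf$ is bounded in $H^1$ and Lipschitz in $L^2$ and in $L^\infty$. The interpolation inequality $\|h\|_{\mathbb H}\le\|h\|_{L^2}^{1/4}\|h\|_{H^1}^{3/4}$ then gives
$$\|\Phi_yf-\Phi_{y'}f\|_\infty\le C\rho(y,y'),\qquad\|\Phi_yf-\Phi_{y'}f\|_{\mathbb H}\le C\rho(y,y')^{1/4}.\tag{5}$$

Like Truquet, we use $\ell$-dependent approximations. Put $Y_t^{\theta,\ell}=Y_{\ell+1}^*(\theta,\varepsilon_{t-\ell},\dots,\varepsilon_{t-1})$, so that $\mathbb E\rho(Y_t^\theta,Y_t^{\theta,\ell})\le\kappa a^\ell$. Since $Y_j^{\theta,j-1}$ is independent of $\mathcal F_0$, (5) yields
$$\mathbb E\big\|\mathbb E[\Phi_{Y_j^\theta}f\mid\mathcal F_0]-p_\theta\big\|_{\mathbb H}^2\le Ca^{j/2},\qquad\text{hence}\qquad\mathbb E\Big\|\sum_{t=1}^N(\Phi_{Y_t^\theta}f-p_\theta)\Big\|_{\mathbb H}^2\le CN.\tag{6}$$
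The series defining $\chi$ therefore converges in $L^2(f;\mathbb H)$. In the same space, as $\theta\to\theta_0$ and $\ell\to\infty$,
$$\chi^{\theta,\ell}:=\sum_{j=1}^\ell\Big(\mathbb E\big[\Phi_{Y_j^{\theta,\ell}}f\mid\varepsilon_0=\cdot\,\big]-\mathbb E\,\Phi_{Y_j^{\theta,\ell}}f\Big)\longrightarrow\chi.\tag{7}$$
Indeed, replacing $Y_j^{\theta,\ell}$ by $Y_j^\theta$ costs $C\ell a^{\ell/4}$. Each term then converges by B2 and (5), and (6) provides domination.

**Lemma 1.**

1. *Let $\mathcal G_k$ be classes with $\log N_{[\,]}(\tau,\mathcal G_k,L^2(f))\le C/\tau$ for $\tau\le1$, with envelopes bounded in $L^{2+o}(f)$, and with $\sup_{\mathcal G_k}\|g\|_f\to0$. Then $\|\sup_{\mathcal G_k}|\mathbb G_kg|\|_2\to0$.*
2. *For at most $k^C$ functions with $\|g\|_f\le\alpha$ and $\|g\|_\infty\le\beta$, we have $\|\max|\mathbb G_kg|\|_2\le C(\alpha\sqrt{\log k}+\beta k^{-1/2}\log k)$.*
3. *Let $R$ be a signed sum of at most four random probability densities $q$, each $Ck^2$-Lipschitz with $\mathbb E\int|v|^sq\le C$. There is a deterministic $I_k\subset I$ with at most $k^C$ points such that $\|\sup_I|R|\|_2\le\|\max_{I_k}|R|\|_2+C/k$.*

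*Proof.* For 1, let $Z_k$ be the supremum. The bracketing inequality (van der Vaart, 1998, Lemma 19.34) gives $\limsup\mathbb EZ_k\le C\int_0^\delta\sqrt{1+C/\tau}\,d\tau$ for every $\delta\in(0,1)$. Theorem 2.14.5 of van der Vaart and Wellner (1996) gives $\|Z_k\|_{2+o}\le C(\mathbb EZ_k+k^{1/(2+o)-1/2})$, which tends to zero.

Part 2 follows from Bernstein's inequality and a union bound.

For 3, the Lipschitz property gives $\sup_{|v|\ge A}q(v)^2\le Ck^2\int_{|v|\ge A}q$. For $A=k^{4/s}$, the right side has expectation at most $Ck^{-2}$. Take for $I_k$ a $k^{-3}$-net of $I\cap[-A,A]$. $\square$

Condition C3 implies C2, because uniformly bounded monotone functions have bracketing entropy $O(1/\tau)$ (van der Vaart and Wellner, 1996, Theorem 2.7.5).

Under any of C1–C3, for each $\tau>0$ there is a map $v\mapsto v'$ from $I$ to a finite subset of $I$ such that
$$\limsup_k\Big\|\sup_{v\in I}|\mathbb G_k(h_v-h_{v'})|\Big\|_2\le\tau\qquad\text{for }h=g,\chi,\psi,\psi^c.\tag{8}$$
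This is trivial under C1. Under C2, the claim for $g$ follows from Lemma 1(1) applied to small differences $g_v-g_w$. For $\chi$, project on a finite-dimensional subspace of $\mathbb H$ so that the remainder is small in $L^2(f;\mathbb H)$. Then partition $I$ so that the finitely many bounded basis functions vary little on each cell. The other two cases follow by linearity. Note that (8) implies $\|\psi_v-\psi_{v'}\|_f\le\tau$.

### 5.2 The estimator computed from the true noise

**Lemma 2.** *Assume (2) and one of C1–C3. For every deterministic sequence $\theta=\theta_0+O(k^{-1/2})$,*
$$\Big\|\sup_{v\in I}\big|\sqrt k\,(T_k(\theta,\varepsilon_1,\dots,\varepsilon_k)-p_\theta)(v)-\mathbb G_k\psi_v\big|\Big\|_2\to0 .$$

*Proof.* Call a random function *negligible* if its supremum over $I$ is $o(k^{-1/2})$ in $L^2(\mathbb P)$. Choose $\ell\asymp\log k$ with $a^\ell\le k^{-8}$, and put $\Delta=\hat f-K_b*f$.

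*Step 1: decomposition of $T_k^0$.* Parts 2 and 3 of Lemma 1, used on $\mathbb R$, give $\mathbb E\|\Delta\|_\infty^2\le C\log k/(kb)$. For $h=\hat f$ and $h=\Delta$, differentiation in $y$ gives
$$\|\Phi_yh-\Phi_{y'}h\|_\infty\le Ck^2\Big(1+\frac1k\sum_{j>N}|\varepsilon_j|\Big)\rho(y,y').\tag{9}$$
Replacing $Y_i^*$ by $Y_i^\theta$ in $T_k^0$ therefore costs $O(\ell/k)$ in $L^2$. Here we use the bound $C\|\hat f\|_\infty$ for $i\le\ell$, and (9) for $i>\ell$. By the first part of (2), up to a negligible term,
$$T_k^0(v)=\frac1N\sum_{i\le N}\Phi_{Y_i^\theta}f(v)+\int\Delta\,d\nu_{\theta,v}+R(v),\qquad R(v)=\frac1N\sum_{i\le N}\Phi_{Y_i^\theta}\Delta(v)-\int\Delta\,d\nu_{\theta,v}.$$

*Step 2: $R$ is negligible.* The function $R$ is a signed sum of four $Ck^2$-Lipschitz random densities. Each has as its mean the density of $m_0^\theta+\sigma_0^\theta(\varepsilon_0+b\xi)$, where $\xi$ is independent with density $K$. So Lemma 1(3) applies.

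By (9), we may replace $Y_i^\theta$ by $Y_i^{\theta,\ell}$ in the sum and in its centering. Conditionally on $(\varepsilon_j)_{j>N}$, the sum then splits into $\ell$ sums of independent centered variables bounded by $C\|\Delta\|_\infty$. Hoeffding's inequality and a union bound give
$$k\,\mathbb E\sup_I|R|^2\le C\ell\log k\ \mathbb E\|\Delta\|_\infty^2+o(1)\le\frac{C\log^3k}{kb}+o(1)\to0 .$$

*Step 3: the linear term.* The integral $\int\Delta\,d\nu_{\theta,v}$ is the centered average of $(K_b*\nu_{\theta,v})(\varepsilon_j)$ over $j>N$. We show that $K_b*\nu_{\theta,v}$ can be replaced by $g_v$.

The gradient in $y$ of $\sigma^{-1}K_b((v-m)/\sigma-x)$ is bounded by $Cb^{-2}(1+|x|)$ and vanishes for $x$ outside an interval of length $2b$. Since $(1+x^2)f$ is bounded, Minkowski's inequality and B2 give
$$\sup_v\|K_b*\nu_{\theta,v}-K_b*\nu_v\|_f\le Cb^{-3/2}|\theta-\theta_0|,\qquad 0<b\le1.\tag{10}$$
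Under SI, (4) shows that $|\sqrt f\,(K_b*\nu_v)-K_b*(g_v\sqrt f)|\le o(\sqrt b)\,K_b*\nu_v$. Also $\|K_b*\nu_v\|_{L^2}\le Cb^{-1/2}$, and $K_b*(g_v\sqrt f)\to g_v\sqrt f$ in $L^2(dx)$. Hence
$$\|K_b*\nu_v-g_v\|_f\to0.\tag{11}$$
Under C1, (10) and (11) suffice.

Under C2, parts 2 and 3 of Lemma 1 with $\alpha=C(kb^3)^{-1/2}$ and $\beta=C/b$ show that $\int\Delta\,d(\nu_{\theta,v}-\nu_v)$ is negligible. For $b\le s_0$, convolution with $K_b$ preserves order and is a contraction from $L^q(\mu)$ to $L^q(f)$ for $q\ge1$. Thus $\{K_b*g_v-g_v\}$ satisfies the entropy and envelope conditions of Lemma 1(1). By the same contraction property and the total boundedness of $\{g_v\}$ in $L^2(\mu)$, (11) is uniform on $I$. So Lemma 1(1) applies.

Under C3, the functions $K_b*g_{\theta,v}-g_v$ have uniformly bounded variation and are uniformly bounded. Moreover, $\|K_{b'}*g_{\theta,v}-g_{\theta,v}\|_f\le C\sqrt{b'}$ for every $b'>0$. Combining this with (10) at $b'=k^{-1/4}$ gives $\sup_I\|K_b*g_{\theta,v}-g_v\|_f\le C(\sqrt b+k^{-1/8})$. Lemma 1(1) applies again.

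*Step 4: averaging.* Let $\Omega=\Phi_{Y_{\ell+1}^*}f-\mathbb E\,\Phi_{Y_{\ell+1}^*}f$, a bounded $\mathbb H$-valued function of $\ell$ noise values. Steps 1–3 and (5) show that $T_k^0-p_\theta-U-U'$ is negligible, where
$$U=\frac1{N-\ell}\sum_{i=\ell+1}^N\Omega(\varepsilon_{i-\ell},\dots,\varepsilon_{i-1}),\qquad U'(v)=\frac1{k-N}\sum_{j>N}\big(g_v(\varepsilon_j)-p(v)\big).$$
This remainder is a function of $(\varepsilon_1,\dots,\varepsilon_k)$, whose law is invariant under permutations. Its average over $\pi_1,\dots,\pi_B$ is therefore negligible too.

Let $\bar U$ and $\bar U'$ be the averages of $U$ and $U'$ over all permutations, so that $\bar U'(v)=k^{-1/2}\mathbb G_kg_v$. By (5) and (6), $\mathbb E\|U\|_{\mathbb H}^2\le C/k$. Given the noise, the $B$ replicates are i.i.d. Their average for $U$ therefore differs from $\bar U$ by $O((kB)^{-1/2})$ in $L^2(\mathbb P;\mathbb H)$. The same bound holds for $U'(v)$ at each fixed $v$, and (8) shows that this second difference is negligible.

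Finally, write $\Omega=\sum_{i\le\ell}\mathbb E[\Omega\mid\varepsilon_i]+\Omega^\circ$. The first part contributes $k^{-1/2}\mathbb G_k\chi^{\theta,\ell}$ to $\bar U$. The values of $\Omega^\circ$ on two tuples sharing at most one index are orthogonal. Two independent uniform $\ell$-tuples of distinct indices share two or more indices with probability at most $\ell^4/k^2$. The contribution of $\Omega^\circ$ thus has second moment $O(\ell^4/k^2)$ in $\mathbb H$, and (7) completes the proof. $\square$

### 5.3 From the noise to the residuals by contiguity

Let $u_n\to u$, $\theta_n=\theta_0+u_n/\sqrt n$, $h\in\mathcal H$ and $f_n=f(1+h/\sqrt n)$. Let $r_n\to\infty$ with $r_n=o(n)$. In this subsection, unspecified sums run over $r_n<t\le n$.

Define a law $\mathbb Q_n$ for $(X_t)_{t\le n}$ as follows. Up to time $r_n$ it agrees with $\mathbb P$. Afterwards $X_t=\bar m_t(\theta_n)+\bar\sigma_t(\theta_n)e_t$, where the $e_t$ are i.i.d. with density $f_n$ and independent of the past. Thus **the residuals $e_t=\bar\varepsilon_t(\theta_n)$ are exactly i.i.d. under $\mathbb Q_n$**. The random permutations are adjoined to the sample space, with the same law under every measure.

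Put $\delta_t=\big((\bar m_t(\theta_n)-m_t)/\sigma_t,\ \log(\bar\sigma_t(\theta_n)/\sigma_t)\big)^T$. By B1 and B2,
$$\sum|\delta_t-W_t^Tu/\sqrt n|^2=o_{\mathbb P}(1),\qquad\sum|\delta_t|^2=O_{\mathbb P}(1),\qquad\max|\delta_t|=o_{\mathbb P}(1).\tag{12}$$

We use Lenglart's inequality in the following form. If an adapted array satisfies $\sum\mathbb E[\xi_t^2\mid\mathcal F_{t-1}]\to0$ in probability, then $\sum\xi_t^2$ and $\sum(\xi_t-\mathbb E[\xi_t\mid\mathcal F_{t-1}])$ tend to zero in probability.

The next two lemmas are of a classical type; compare Drost, Klaassen and Werker (1997) and Schick (2001).

**Lemma 3.** *Let $A_t=u^T\lambda_t+h(\varepsilon_t)$. Then*
$$\log\frac{d\mathbb Q_n}{d\mathbb P}=\frac1{\sqrt n}\sum_{t=1}^nA_t-\frac12\mathbb EA_0^2+o_{\mathbb P}(1),$$
*and $\mathbb Q_n$ and $\mathbb P$ are mutually contiguous.*

*Proof.* The likelihood ratio is $\prod(1+\zeta_t)^2$, where $\zeta_t=\sqrt{\Phi_{\delta_t}f_n/f}\,(\varepsilon_t)-1$. Differentiability in quadratic mean and (12) give
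$$\sum\Big\|\sqrt{\Phi_{\delta_t}f_n}-\sqrt f-\frac{(u^TW_tS+h)\sqrt f}{2\sqrt n}\Big\|_{L^2}^2=o_{\mathbb P}(1).$$
Hence, by the ergodic theorem,
$$\sum\mathbb E[\zeta_t\mid\mathcal F_{t-1}]=-\frac12\sum\big\|\sqrt{\Phi_{\delta_t}f_n}-\sqrt f\big\|_{L^2}^2\to-\frac18\mathbb EA_0^2 .$$
Apply Lenglart's inequality to $\zeta_t-A_t/(2\sqrt n)$. In probability, we obtain $\max|\zeta_t|\to0$, $\sum\zeta_t^2\to\mathbb EA_0^2/4$ and $2\sum\zeta_t-n^{-1/2}\sum A_t\to-\mathbb EA_0^2/4$. Expanding the logarithm proves the formula. Contiguity follows from the martingale central limit theorem and Le Cam's first lemma. $\square$

**Lemma 4.** *Let $V_t$ be a fixed square integrable function of $(X_{t-1},X_{t-2},\dots)$, and let $\psi\in L^2(f)$ be centered. In $\mathbb P$-probability,*
$$\frac1{\sqrt n}\sum V_t\big(\psi(e_t)-\psi(\varepsilon_t)\big)\to-\mathbb E[V_0\psi(\varepsilon_0)\lambda_0^T]u,\qquad\frac1n\sum V_t^2\big(\psi(e_t)-\psi(\varepsilon_t)\big)^2\to0 .$$

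*Proof.* Suppose first that $\psi$ is a constant plus an element of $C_c^\infty$. For $|\delta_t|\le1$,
$$\psi(e_t)-\psi(\varepsilon_t)=-\psi'(\varepsilon_t)(1,\varepsilon_t)\delta_t+O(|\delta_t|^2).$$
The claims follow from (12), the bound $\max|V_t|=o_{\mathbb P}(\sqrt n)$, the ergodic theorem and the identity $\int\psi'(x)(1,x)^Tf(x)\,dx=\int\psi Sf$.

In general, take centered functions $\psi_n$ of this kind converging to $\psi$ in $L^2(f)$ so slowly that the claims hold with $\psi_n$ on the left. By Lenglart's inequality, the terms involving $(\psi-\psi_n)(\varepsilon_t)$ vanish under $\mathbb P$. Those involving $(\psi-\psi_n)(e_t)$ vanish under $\mathbb Q_n$ with $h=0$, since $n^{-1}\sum V_t^2$ is also bounded in $\mathbb Q_n$-probability. By contiguity they vanish under $\mathbb P$. $\square$

**Lemma 5.** *Assume B4 and let $u_n=u$. If $r_n\to\infty$ slowly enough, the total variation distance between the laws of $(X_1,\dots,X_n)$ under $\mathbb P_{n,u,h}$ and $\mathbb Q_n$ tends to zero.*

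*Proof.* For integers $i,j$, let $\mathcal K_n(x,\cdot)$ be the law of the next $j$ values of the truncated recursion with parameters $(\theta_n,f_n)$, started from $x\in\mathbb R^i$. Define $\mathcal K$ likewise with $(\theta_0,f)$.

We have $\|\Phi_\delta f_n-f_n\|_{L^1}\le C(1\wedge|\delta|)$. Couple the true and truncated recursions one step at a time after time $i$. By B4, the law of $(X_1,\dots,X_{i+j})$ under $\mathbb P_{n,u,h}$ is within $Ca^i$ of the law obtained by extending $(X_1,\dots,X_i)$ with $\mathcal K_n$, uniformly in $j$. The same holds for $\mathbb P$ and $\mathcal K$. By a diagonal choice of $r_n$, it now suffices to show that each finite-dimensional marginal of $\mathbb P_{n,u,h}$ converges in total variation to that of $\mathbb P$.

These marginals converge weakly. Indeed, $Y_t^{\theta_n}$ is uniformly approximated by $Y_t^{\theta_n,\ell}$ with $\ell$ fixed, changing $f_n$ to $f$ in finitely many coordinates costs $o(1)$, and $Y_t^{\theta_n}\to Y_t$ in probability under $f$.

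By B4 and Scheffé's lemma, for almost every $x$ and every sequence $x_n\to x$, $\mathcal K_n(x_n,\cdot)\to\mathcal K(x,\cdot)$ in total variation. The law of $(X_1,\dots,X_i)$ under $\mathbb P$ is absolutely continuous. Skorokhod's representation therefore shows that the two laws of $(X_{i+1},\dots,X_{i+j})$ are asymptotically within $Ca^i$. Use stationarity and let $i\to\infty$. $\square$

### 5.4 Differentiability of the marginal density

The second part of the next lemma adapts the proof of Theorem 2.2 of Schick and Wefelmeyer (2004a).

**Lemma 6.**

1. *Under any of C1–C3, there is a bounded $\dot p$ such that $\sup_I|p_\theta-p-\dot p^T(\theta-\theta_0)|=o(|\theta-\theta_0|)$.*
2. *Under B4, for every $v\in\mathbb R$ and $\theta_n=\theta_0+u/\sqrt n$,*
$$\sqrt n\big(p_{n,u,h}(v)-p_{\theta_n}(v)\big)\to\int hf\,d\nu_v+\int h\chi_vf .$$

*Proof.* 1. Let $\delta=((m_0^\theta-m_0)/\sigma_0,\log(\sigma_0^\theta/\sigma_0))^T$. This vector is differentiable at $\theta_0$ in $L^1$, and $p_\theta(v)=\mathbb E[\sigma_0^{-1}\Phi_\delta f(L_v)]$. The function $Sf=-(f',f+xf')^T$ is bounded, where we put $f'=0$ at points of nondifferentiability. Define
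$$\omega_\tau(x)=\sup_{0<|z|\le\tau}|z|^{-1}\big|\Phi_zf(x)-f(x)-z^T(Sf)(x)\big|,\qquad\tau\le1 .$$
For every $M>0$,
$$\big|p_\theta(v)-p(v)-\mathbb E[\sigma_0^{-1}\delta^T(Sf)(L_v)]\big|\le M|\theta-\theta_0|\int\omega_\tau\,d\nu_v+C\,\mathbb E|\delta|\mathbf 1_{|\delta|>M|\theta-\theta_0|}+C_\tau\mathbb E|\delta|\mathbf 1_{|\delta|>\tau}.$$
The ratios $|\delta|/|\theta-\theta_0|$ are uniformly integrable along any sequence $\theta\to\theta_0$. So it suffices to prove that $\sup_I\int\omega_\tau\,d\nu_v\to0$ as $\tau\to0$.

By B3, $\omega_1$ is bounded and vanishes at infinity. Also $\omega_\tau\downarrow0$ outside a Lebesgue null subset of $\{f>0\}$. This settles the case C1.

Under C2, we may restrict attention to a compact interval. There, for small $\tau$, $\omega_\tau$ vanishes at distance more than $s_0/2$ from the support of $f$. On the remaining compact set, the density of $\mu$ is bounded below, so the envelope of $\{g_v\}$ is Lebesgue integrable. Dominated convergence applies.

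2. Take $\ell=\lceil\log^2n\rceil$. By B4, with the expectation taken under the noise density $f$,
$$p_{n,u,h}(v)=\mathbb E\Big[\Phi_{Y_{\ell+1}^*(\theta_n,\varepsilon)}f_n(v)\prod_{t=1}^\ell\Big(1+\frac{h(\varepsilon_t)}{\sqrt n}\Big)\Big]+O(a^\ell).$$
The product equals $1+n^{-1/2}\sum_{t\le\ell}h(\varepsilon_t)+O(\ell^2/n)$. Hence
$$\sqrt n\big(p_{n,u,h}(v)-p_{\theta_n}(v)\big)=\mathbb E\,\Phi_{Y_{\ell+1}^*}(hf)(v)+\int h\chi_v^{\theta_n,\ell}f+o(1).$$
The first term tends to $\int hf\,d\nu_v$, because $Y_{\ell+1}^*$ converges in law to $Y_0$. The second converges by (7). $\square$

### 5.5 Proof of Theorem 1

Fix $\theta_n=\theta_0+u_n/\sqrt n$ with $u_n\to u$. We first work under $\mathbb Q_n$, with $h=0$ and $r_n=r$.

Let $\mathbb G^{(j)}$ be the empirical process of block $j$. By Lemma 2, $\hat\Gamma_v$ is the empirical covariance of $n_0$ i.i.d. pairs $(\mathbb G^{(j)}\psi_v+R_j(v),\ \mathbb G^{(j)}c)$, where $\|\sup_I|R_j|\|_2\to0$. The $R_j$ may be dropped by the Cauchy–Schwarz inequality.

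The products $\mathbb G^{(j)}\psi_v\,\mathbb G^{(j)}c$ have mean $\Gamma_v$. They are uniformly integrable, because the squares of both factors are. The weak law of large numbers gives $\hat\Gamma_v\to\Gamma_v$, and (8) makes this uniform on $I$. Also $\hat\Sigma\to\Sigma$, and $\sqrt n\,\bar c$ is bounded in probability.

A second application of Lemma 2 gives, uniformly on $I$,
$$F_n(\theta_n;v)=p_{\theta_n}(v)+\frac1n\sum_{t=r+1}^n\psi_v^c(e_t)+o_{\mathbb Q_n}(n^{-1/2}).$$
By contiguity, the remainder is also $o_{\mathbb P}(n^{-1/2})$. For each $v$, Lemma 4 gives
$$\frac1{\sqrt n}\sum_{t=r+1}^n\psi_v^c(e_t)=\mathbb G_n\psi_v^c-\mathbb E[\psi_v^c(\varepsilon_0)\lambda_0]^Tu+o_{\mathbb P}(1).$$
This is uniform on $I$, since (8) controls the oscillations of all three terms. For the left side, apply (8) under $\mathbb Q_n$ and use contiguity.

Together with Lemma 6(1), this yields
$$\sup_{v\in I}\big|\sqrt n(F_n(\theta_n;v)-p(v))-\mathbb G_n\psi_v^c-D_v^Tu_n\big|=o_{\mathbb P}(1).$$
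By passing to subsequences, the same holds for every bounded sequence $u_n$.

With probability arbitrarily close to one, the $d+1$ grid points in (1) lie in a ball of radius $M/\sqrt n$ around $\theta_0$. This ball contains a bounded number of grid points, so the expansion holds at all of them simultaneously. Since (1) reproduces affine functions, the theorem follows. $\square$

### 5.6 Proof of Theorem 2

*The one-step estimator.* As above, we may replace $\theta^\#$ by a deterministic $\theta_n$ with $u_n\to u$. By (12), applied at $\theta_n$ and at its $d$ neighbors, $n^{-1}\sum|\hat W_t-W_t|^2\to0$ under $\mathbb P$. The same then holds under $\mathbb Q_n$, and $\hat W\to\mathbb EW_0$.

Under $\mathbb Q_n$, $\hat S$ is $\mathcal F_{r+k}$-measurable and $\|\hat S-S\|_f\to0$. Replacing $\hat S$ by $\hat S^\circ=\hat S-\int\hat Sf$ does not change $\sum\hat\lambda_t$, and $\int\hat Sf\to0$.

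Let $\lambda_t'$ be $\tilde\lambda_t$ with $e_t$ in place of $\varepsilon_t$. Apply Lenglart's inequality to $n^{-1/2}(\hat W_t\hat S^\circ-W_tS)(e_t)$ and $n^{-1/2}(\hat S^\circ-S)(e_t)$. This gives
$$n^{-1/2}\sum(\hat\lambda_t-\lambda_t')\to0,\qquad n^{-1}\sum|\hat\lambda_t-\lambda_t'|^2\to0$$
under $\mathbb Q_n$, and hence under $\mathbb P$.

The vector $\tilde\lambda_0$ is orthogonal to every function of $\varepsilon_0$ that is orthogonal to $c$. In particular it is orthogonal to $\lambda_0-\tilde\lambda_0$, so $\mathbb E\tilde\lambda_0\lambda_0^T=J$. Lemma 4 now gives
$$n^{-1/2}\sum\hat\lambda_t=n^{-1/2}\sum\tilde\lambda_t-Ju+o_{\mathbb P}(1),\qquad n^{-1}\sum\hat\lambda_t\hat\lambda_t^T\to J .$$
Therefore $\sqrt n(\tilde\theta-\theta_0)=n^{-1/2}\sum_{t\le n}J^{-1}\tilde\lambda_t+o_{\mathbb P}(1)$.

*Weak convergence.* By Theorem 1, $\hat p(\tilde\theta;v)$ is asymptotically linear, uniformly on $I$, with influence function
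$$\Psi_{t,v}=\psi_v^c(\varepsilon_t)+D_v^TJ^{-1}\tilde\lambda_t .$$
These are stationary ergodic martingale differences with covariance (3), which gives finite-dimensional convergence. Asymptotic tightness follows from (8) and the boundedness of $D_v$.

*Efficiency.* Let $c_0=1,c_1,\dots$ be the components of $(1,c)$. Choose $h_i\in C_c^\infty$ with $\int h_ic_jf=\mathbf 1_{i=j}$. The map
$$h\mapsto h-\sum_i\Big(\int hc_if\Big)h_i\tag{13}$$
is continuous in $L^2(f)$ and sends $C_c^\infty$ onto $\mathcal H$. So the closure of $\mathcal H$ is the orthogonal complement of $(1,c)$.

It follows that $\Psi_{0,v}$ belongs to the closure $\mathcal T$ of the space of scores $A_0=u^T\lambda_0+h(\varepsilon_0)$. By Lemma 6 and the definition of $D_v$,
$$\sqrt n\big(p_{n,u,h}(v)-p(v)\big)\to\dot p(v)^Tu+\int\psi_vhf=\mathbb E[\Psi_{0,v}A_0].\tag{14}$$

By Lemma 5, an estimator has the same limit laws under $\mathbb P_{n,u,h}$ as under $\mathbb Q_n$. The latter family is locally asymptotically normal by Lemma 3. Le Cam's third lemma and (14) show that our estimator is regular.

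Under local asymptotic normality and (14) with $\Psi_{0,v}\in\mathcal T$, the convolution theorem (van der Vaart and Wellner, 1996, Theorem 3.11.2) applies. It states that the limit law of every regular estimator has the centered normal law with covariance $\mathbb E\Psi_{0,v}\Psi_{0,w}$ as a convolution factor. This proves part 2. $\square$

### 5.7 Proof of Theorem 3

Suppose that $h\mapsto\int hf\,d\nu_v$ is bounded on $\mathcal H$ for the norm $\|\cdot\|_f$. By (13), it is bounded on $C_c^\infty$. The Riesz theorem then gives $g\in L^2(f)$ with $f\,d\nu_v=gf\,dx$, which is SI.

The functional is therefore unbounded. Since $\chi_v\in L^2(f)$, there is $h\in\mathcal H$ with $\|h\|_f\le\tau$ for which the limit in Lemma 6(2) exceeds $2M$.

For large $n$, no number is within $M/\sqrt n$ of both $p(v)$ and $p_{n,0,h}(v)$. The two error probabilities then sum to at least one minus the total variation distance between the two laws of the sample. By Lemmas 3 and 5, this distance is asymptotically at most that between $\mathcal N(0,1)$ and $\mathcal N(\|h\|_f,1)$, which is at most $\tau$. This proves the bound.

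For a regular estimator, choose $M$ so that its limit law gives mass less than $1/4$ to $\{|x|\ge M\}$. This contradicts the bound with $\tau=1/2$. $\square$

### 5.8 Proofs of Corollary 1 and Proposition 4

**Corollary 1.** Fix $v$. Put $\phi_t=\Phi_{Y_t}f(v)$, $\dot\phi=\sigma_0^{-1}W_0(Sf)(L_v)$ and
$$d_t=\sum_{j\ge1}\big(\mathbb E[\phi_{t+j}\mid\mathcal F_t]-\mathbb E[\phi_{t+j}\mid\mathcal F_{t-1}]\big).$$
By (6), Gordin's martingale decomposition gives $\sum_{t\le n}(\phi_t-p(v)-d_t)=O_{\mathbb P}(1)$. Also $\mathbb E[d_0\mid\varepsilon_0]=\chi_v(\varepsilon_0)$.

Let $\xi_t$ be the influence function of $\hat\theta$ in A8. Regularity means that $\mathbb E[\xi_0A_0]=u$. Theorems 1 and 2 of Truquet (2016) give $\hat f_X(v)$ the influence function
$$M_{t,v}=g_v(\varepsilon_t)-p(v)+d_t+\big(\mathbb E\dot\phi-\mathbb E[g_v(\varepsilon_0)\lambda_0]\big)^T\xi_t .$$
The coefficient of $\xi_t$ is his $\dot h_{\theta_0}(v)$, written in our notation.

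We claim that $\dot p(v)=\mathbb E\dot\phi+\mathbb E[d_0\lambda_0]$. Consider
$$R_n=n^{-1/2}\sum_{t\le n}\big(\Phi_{\bar Y_t(\theta_n)}f(v)-p_{\theta_n}(v)\big),\qquad\theta_n=\theta_0+u/\sqrt n .$$
Under $\mathbb P$, the truncation is negligible by B1 and (5). The expansion in the proof of Lemma 6(1), applied to $Y_t(\theta_n)$, then gives
$$R_n=n^{-1/2}\sum_{t\le n}d_t+u^T\big(\mathbb E\dot\phi-\dot p(v)\big)+o_{\mathbb P}(1).$$
By Lemmas 3 and 5 and Le Cam's third lemma, its limit law under $\mathbb P_{n,u,0}$ has mean $u^T(\mathbb E\dot\phi-\dot p(v)+\mathbb E[d_0\lambda_0])$. On the other hand, B4, (5) and (6) show that $R_n$ has vanishing mean and bounded variance under that law. The claim follows.

The claim and (14) give $\mathbb E[M_{0,v}A_0]=\mathbb E[\Psi_{0,v}A_0]$ for every score $A_0$. So $\Psi_{0,v}$ is the orthogonal projection of $M_{0,v}$ on $\mathcal T$. The difference of the two covariances is the covariance of $M_{0,v}-\Psi_{0,v}$. $\square$

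**Proposition 4.** Here $\mathcal T$ is spanned by $X_{-1}\varepsilon_0$ and all centered square integrable functions of $\varepsilon_0$. It contains the components of $\xi_0$. Hence $M_{0,v}-\Psi_{0,v}$ is the part of $d_0$ orthogonal to $\mathcal T$.

Mehler's formula reads $f(v-\varrho x)=p(v)\sum_j\varrho^jH_j(v)H_j(x)$. It gives
$$d_0=p(v)\sum_{j\ge1}\frac{\varrho^jH_j(v)}{1-\varrho^j}\big(H_j(X_0)-\varrho^jH_j(X_{-1})\big),\qquad\psi_v(x)=p(v)\sum_{j\ge1}\frac{\varsigma^jH_j(v)}{1-\varrho^j}H_j(x/\varsigma).$$
The terms $j=1,2$ of $d_0$ lie in $\mathcal T$. For $j\ge3$, the variable $H_j(X_0)-\varrho^jH_j(X_{-1})$ has variance $1-\varrho^{2j}$, and its projection on $\mathcal T$ is $\varsigma^jH_j(\varepsilon_0/\varsigma)$. Terms of different degrees are orthogonal, which gives the stated series. The series is positive because $H_3$ and $H_4$ have no common zero.

Next use $\sum_jz^jH_j(v)^2=(1-z^2)^{-1/2}e^{v^2z/(1+z)}$. For large $|v|$, it bounds the excess variance below by $C^{-1}p(v)^2e^{v^2\varrho^2/(1+\varrho^2)}$. Since $\dot p/p$ is polynomial,
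$$V(v,v)\le C\big(\|\psi_v\|_f^2+|\dot p(v)|^2\big)\le Cp(v)^2e^{v^2\varsigma^2/(1+\varsigma^2)}.$$
The ratio diverges when $\varrho^2>\varsigma^2$. $\square$

### 5.9 Checking the assumptions in the examples

#### Assumptions B1, B2 and B4

Write $\sigma_t^2=w_0+\sum_{j\ge1}w_jZ_{t-j}^2$. In the ARMA case, $w_0=1$ and the other coefficients vanish. For $j\ge1$, $w_j$ is a polynomial in the GARCH parameters, of degree at most $j$ and with nonnegative coefficients. On a small $\Theta_0$, the $w_j$, the $\varphi_j$, the coefficients of the inverse ARMA filter, and all their gradients decay geometrically and uniformly.

Iterating the volatility equation gives the Volterra expansion
$$(\sigma_t^\theta)^2=w_0\sum_{l\ge0}\Pi_{t,l},\qquad\Pi_{t,0}=1,\qquad\Pi_{t,l}=\sum_{i\ge1}\ \sum_{j_1+\dots+j_i=l}w_{j_1}\cdots w_{j_i}\,\varepsilon_{t-j_1}^2\varepsilon_{t-j_1-j_2}^2\cdots\varepsilon_{t-l}^2,$$
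where the indices $j_1,\dots,j_i$ are positive. At the true parameter, $\mathbb E\Pi_{t,l}^{s'}$ decays geometrically in $l$ for some $s'>0$, for the following reasons.

- In Proposition 2, the process has a small moment, and the products of the random matrices in its Markov representation have a geometrically decaying small moment (Francq and Zakoïan, 2010, Chapter 2). It remains to note that $w_0\Pi_{t,l}$ is at most the change in $\sigma_t^2$ caused by setting $\varepsilon_{t-l},\varepsilon_{t-l-1},\dots$ to zero.
- In Proposition 3, $\sum_{j\ge1}w_j<1$. So there are $s'\in(1,2)$ and $z>1$ with $\|\varepsilon_0^2\|_{s'}\sum_{j\ge1}w_jz^j<1$. Minkowski's inequality gives $\sum_lz^l\|\Pi_{t,l}\|_{s'}<\infty$.

The variable $\Pi_{t,l}$ involves only $l$ noise values. It is a polynomial of degree at most $l$, with nonnegative coefficients, in positive parameters. Hence $|\nabla_\theta\Pi_{t,l}|\le Cl\,\Pi_{t,l}$, and small changes of $\theta$ or of the noise density cost a factor $(1+\tau)^l$ with $\tau$ small. For small $\Theta_0$ and $\tau_0$, and some $a<1$, we get
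$$\mathbb E_{\tilde f}\sup_{\Theta_0}\Pi_{t,l}^{s'}\le Ca^l\qquad\text{whenever }|\tilde f-f|\le\tau_0f.\tag{15}$$

The expansion thus defines stationary causal solutions with the required moment. In Propositions 1 and 3 their second moments are uniformly bounded.

The regenerated series is the solution driven by $(\dots,0,0,\varepsilon_1,\varepsilon_2,\dots)$, whose volatility expansion stops at $l=t-1$. So (15) and the decay of the $\varphi_j$ give the second bound of B1.

Let $Z_t(\theta)=X_t-m_t(\theta)$, and let $\bar Z_t(\theta)$ be its truncation. Their difference is the tail, from lag $t$ on, of a geometrically weighted sum of the $X_{t-j}-\eta$. Also
$$|\sigma_t(\theta)-\bar\sigma_t(\theta)|\le\sum_{j\ge1}\sqrt{w_j}\,|Z_{t-j}(\theta)-\bar Z_{t-j}(\theta)| .$$
This gives the last bound of B1. All these bounds are uniform and the truncated functions are continuous, so B4 holds.

For B2, differentiation gives
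$$|\nabla\log\sigma_t(\theta)|\le C+C\sum_{j\ge1}\Big(j\min\big(1,w_jZ_{t-j}(\theta)^2\big)+\sqrt{w_j}\,|\nabla Z_{t-j}(\theta)|\Big),$$
$$|\nabla\log\sigma_t^\theta|\le C+C\sum_ll\min(1,\Pi_{t,l}),\qquad|\nabla\sigma_t^\theta|\le C\sum_l(1+l)\Pi_{t,l}.$$
The gradient $\nabla Z_t(\theta)=-\nabla m_t(\theta)$ is constant in Proposition 2, and otherwise has a square integrable supremum over $\Theta_0$. The suprema of the minima have geometrically decaying $L^2$ norms. The third bound is needed only to control $\nabla m_t^\theta$ in Proposition 3, where $s'>1$ makes it integrable. Dominated convergence proves B2.

#### Condition C3

We work with the solution of parameter $\theta\in\Theta_0$ and omit the superscript. It suffices to prove, uniformly in $(\theta,v)$, that
$$\big|\mathbb E[\sigma_0^{-1}\zeta'(L_v)]\big|\le C\|\zeta\|_\infty\qquad\text{for all }\zeta\in C_c^1.\tag{16}$$
In Proposition 1, $m_0$ is $\varphi_j\varepsilon_{-j}$ plus an independent variable. So (16) holds with $C=\|f'\|_{L^1}/\inf_{\Theta_0}|\varphi_j|$.

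In the other two cases we integrate by parts along a vector field, as in Malliavin calculus. All $w_j$ are now positive. Fix a large integer $k$, and put $z=(\sqrt{w_j}Z_{-j})_{1\le j\le k}$. Given $\mathcal F_{-k-1}$, the difference $\sigma_0^2-|z|^2$ is constant, and $z$ has density
$$q(z)=\prod_{j=1}^k\frac1{\sqrt{w_j}\,\sigma_{-j}}f\Big(\frac{z_j}{\sqrt{w_j}\,\sigma_{-j}}\Big).$$
As functions of $z$, the volatilities satisfy $\sigma_{-j}\ge\gamma$, $|\nabla\sigma_{-j}|\le C$ and $0\le z\cdot\nabla\sigma_{-j}\le\sigma_{-j}$. Hence $q$ is locally Lipschitz, and
$$q\le C,\qquad|\nabla q|+|z\cdot\nabla q|\le C\,\Xi\,q,\qquad\Xi=1+\sum_{j\le k}|S(\varepsilon_{-j})|\in L^2(\mathbb P).$$

For the two smooth fields $U$ used below, $\zeta(L_v)qU$ and its divergence are integrable in $z$. The divergence therefore integrates to zero, and
$$\big|\mathbb E[\zeta'(L_v)\,U\cdot\nabla L_v]\big|\le\|\zeta\|_\infty\,\mathbb E\big|\operatorname{div}U+U\cdot\nabla q/q\big|.\tag{17}$$

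*ARMA-GARCH processes.* We move the mean while keeping the volatility fixed. For $k$ large, $m_0=A\,e\cdot z+\text{const}$, where $e$ is a deterministic unit vector and $A$ is bounded away from zero. Let $z_\perp=z-(e\cdot z)e$. For $\tau>0$, take
$$U=\frac{|z_\perp|^2e-(e\cdot z)z_\perp}{|z_\perp|^2+\tau}.$$
Then $U\cdot z=0$, and direct computation gives
$$U\cdot\nabla L_v=-\frac A{\sigma_0}\,\frac{|z_\perp|^2}{|z_\perp|^2+\tau},\qquad|U|\le\frac{|z|}{|z_\perp|},\qquad|\operatorname{div}U|\le(k+1)\frac{|z|}{|z_\perp|^2}.$$
By (15), $|z|$ has a bounded moment of order $2s'>2$. Since $q\le C$, for every $R>0$ we have $\mathbb P(|z_\perp|\le x)\le C/R+CRx^{k-1}$. Optimizing in $R$ gives $\mathbb P(|z_\perp|\le x)\le Cx^{(k-1)/2}$.

So $|z_\perp|^{-1}$ has a moment of any prescribed order once $k$ is large. By Hölder's inequality, the expectation on the right of (17) is bounded uniformly in $\tau$ and $\theta$. It does not depend on $v$. Letting $\tau\to0$ proves (16) on $\mathbb R$, and Proposition 3 follows.

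*GARCH processes.* Take $k=5$ and $U=\sigma_0^2z/(|z|^2+\tau)$. Then
$$U\cdot\nabla L_v=-\frac{v-\eta}{\sigma_0}\,\frac{|z|^2}{|z|^2+\tau},\qquad\big|\operatorname{div}U+U\cdot\nabla q/q\big|\le C\,\Xi\,\frac{\sigma_0^2}{|z|^2}.$$
The recursion $w_i=\alpha_i+\sum_{1\le j<i}\beta_jw_{i-j}$ gives $w_{i+1}\ge\beta_1w_i$ for $i\ge1$. Substituting this back gives $w_{i+1}\le Cw_i$. Hence
$$\sigma_0^2-|z|^2=w_0+\sum_{i>5}w_iZ_{-i}^2\le C\sigma_{-j}^2\qquad\text{for each }j\le5 .$$
Since $|z|^2=\sum_{j\le5}w_j\sigma_{-j}^2\varepsilon_{-j}^2$, we obtain
$$\frac{\sigma_0^2}{|z|^2}\le1+\frac C{\varepsilon_{-1}^2+\dots+\varepsilon_{-5}^2}.$$
The right side is square integrable because $f$ is bounded. Letting $\tau\to0$ in (17) proves (16) with constant $C/|v-\eta|$. Shrinking $\Theta_0$ if necessary gives Proposition 2. $\square$
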